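\documentclass[12pt,a4paper]{amsart}

\title{The absorbing time of the oriented swap process via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\OSP}{\mathrm{OSP}}
\newcommand{\LPP}{\mathrm{LPP}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}

\begin{abstract}
The oriented swap process reverses a list of $N$ labels by random swaps of neighbors. Bufetov, Gorin, and Romik showed that its absorbing time has GOE Tracy--Widom fluctuations. They identified this time in law with a point-to-line last passage time, using the shift-invariance of the colored six-vertex model. We give a short elementary proof of that identification, and hence of the theorem. One explicit integral solves the backward Kolmogorov equations of both models, and the main step in checking this is an interchange of two integration variables.
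\end{abstract}

\maketitle

\section{Introduction}

Let $\tau(i)\in\mathfrak S_N$ be the transposition of $i$ and $i+1$, so that $\sigma\tau(i)$ is obtained from $\sigma$ by swapping the labels in positions $i$ and $i+1$. At least $\binom N2$ such swaps are needed to turn the identity into the reverse permutation $\rev=N\dots21$, and a sequence of swaps attaining this minimum is called a \emph{sorting network}.

The \emph{oriented swap process} of Angel, Holroyd, and Romik \cite{AHR} produces a random sorting network. It is the continuous-time Markov chain $(\sigma_t)_{t\ge0}$ on $\mathfrak S_N$ that starts at the identity and jumps from $\sigma$ to $\sigma\tau(i)$ at rate $1$, for each $i$ with $\sigma(i)<\sigma(i+1)$. Its \emph{absorbing time} is
$$
T_N^{\OSP}=\min\{t\ge 0:\ \sigma_t=\rev\}.
$$
It was shown in \cite{AHR} that the finishing time of a single particle in the bulk has GUE Tracy--Widom fluctuations, and that $T_N^{\OSP}\approx 2N$. The fluctuations of $T_N^{\OSP}$ were left as an open problem, which Bufetov, Gorin, and Romik solved. The purpose of this note is to give a simpler proof of their theorem.

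\begin{theorem}[\cite{BGR}]\label{Theorem_main}
With $F_1$ denoting the GOE Tracy--Widom distribution,
\begin{equation}\label{eq_main}
\frac{T_N^{\OSP}-2N}{2^{1/3}N^{1/3}}\xrightarrow[N\to\infty]{d}F_1 .
\end{equation}
\end{theorem}

The distribution $F_1$ enters through last passage percolation. Take i.i.d.\ exponential random variables $w_{ij}$, $i,j\ge1$, of mean $1$, and set
$$
T_N^{\LPP}=\max_{\pi}\sum_{(i,j)\in\pi}w_{ij},
$$
where $\pi$ runs over the lattice paths with steps $(1,0)$ and $(0,1)$ from $(1,1)$ to the line $i+j=N$. GOE asymptotics for such point-to-line problems go back to \cite{BR,S,BFPS} and predate the question of \cite{AHR}. The difficulty in Theorem \ref{Theorem_main} is to connect the two models.

\begin{theorem}[\cite{BGR}]\label{Theorem_identity}
For every $N\ge2$ we have $T_N^{\OSP}\stackrel{d}{=}T_N^{\LPP}$.
\end{theorem}

Bisi, Cunden, Gibbons, and Romik \cite{BCGR} conjectured a multivariate form of this identity and noted that it would imply \eqref{eq_main}. The proof of Theorem \ref{Theorem_identity} in \cite{BGR} combines the shift-invariance of the colored stochastic six-vertex model \cite{BGW}, the degeneration of that model to the colored Totally Asymmetric Simple Exclusion Process (TASEP) on $\mathbb Z$, and a coupling from \cite{AHR} between TASEPs on $\mathbb Z$ and on an interval. Other proofs of shift-invariance appear in \cite{Ga,BK}. Zhang \cite{Z} later proved the multivariate conjecture, also taking shift-invariance as an input. We do not treat that stronger statement.

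Our proof of Theorem \ref{Theorem_identity} needs none of these three ingredients. Both random variables are absorbing times of finite Markov chains, one on permutations and one on Young diagrams. We attach a polynomial to each state of each chain, so that both initial states receive $x_1^{N-1}x_2^{N-2}\cdots x_{N-1}$. Integrating these polynomials against one explicit weight solves both backward equations, and so the two distribution functions are the same integral. Apart from textbook facts on reduced words and finite Markov chains, this argument is self-contained. To pass to Theorem \ref{Theorem_main} we quote the same limit theorem for $T_N^{\LPP}$ as \cite{BGR} does.

The objects we use are known. The operators $D_i$ below are due to Demazure \cite{De}, and the polynomials attached to permutations are the Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS}. The weight is of the type found in Sch\"utz's Bethe ansatz solution of the TASEP \cite{Sch} and in residue formulas for stable Grothendieck polynomials \cite{RS}. Hecke operators are moved through contour integrals in \cite{BW,BK}, in the study of $q$-moments of vertex models. Our argument was suggested by the known equality of the stable Grothendieck polynomials of $\rev$ and of the staircase diagram (cf.\ \cite{FK,BKSTY}), together with the links between Grothendieck polynomials and the TASEP \cite{MS,IMS}; see also \cite{MPPY}. We are not aware of an earlier proof of Theorem \ref{Theorem_identity} along these lines.

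\section{Divided differences}\label{Section_differences}

Fix $N\ge2$. For $1\le i\le N-1$, let $s_i$ act on functions of $x_1,\dots,x_N$ by interchanging $x_i$ and $x_{i+1}$. Define operators on polynomials by
\begin{equation}\label{eq_D}
\partial_i f=\frac{f-s_if}{x_i-x_{i+1}},\qquad
D_if=f+(1-x_i)\,\partial_if=\partial_i\bigl((1-x_{i+1})f\bigr).
\end{equation}
Let $\mathcal P$ be the span of the monomials $x^a=x_1^{a_1}\cdots x_N^{a_N}$ with $0\le a_i\le N-i$ for all $i$. Elements of $\mathcal P$ do not depend on $x_N$. The following lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{Lemma_Hecke}
The operators $D_i$ preserve $\mathcal P$ and satisfy
$$
D_i^2=D_i,\qquad D_iD_j=D_jD_i\quad(|i-j|>1),\qquad D_iD_{i+1}D_i=D_{i+1}D_iD_{i+1}.
$$
\end{lemma}

\begin{proof}
Let $x^a\in\mathcal P$. In every monomial of $\partial_ix^a$, the exponents of $x_i$ and $x_{i+1}$ are both smaller than $\max(a_i,a_{i+1})\le N-i$. Hence $(1-x_i)\partial_ix^a\in\mathcal P$.

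The polynomial $\partial_if$ is $s_i$-invariant, so $\partial_i^2=0$. By \eqref{eq_D}, this gives $\partial_iD_i=0$ and then $D_i^2=D_i$. For $|i-j|>1$ the operators act on disjoint pairs of variables and commute.

For the last relation take $i=1$ to ease the notation, and write $z_j$ for multiplication by $1-x_j$. By \eqref{eq_D}, $z_2\partial_2=\partial_2z_3-1$. Since $\partial_1$ commutes with $z_3$, and $\partial_2$ commutes with $z_2z_3$, we get
\begin{align*}
D_1D_2D_1&=\partial_1z_2\partial_2z_3\partial_1z_2=\partial_1(\partial_2z_3-1)\partial_1z_2z_3=\partial_1\partial_2\partial_1\,z_2z_3^2,\\
D_2D_1D_2&=\partial_2z_3\partial_1z_2\partial_2z_3=\partial_2\partial_1\partial_2\,z_2z_3^2 .
\end{align*}
These agree: on expanding, both $\partial_1\partial_2\partial_1$ and $\partial_2\partial_1\partial_2$ take the alternating sum over permutations of $x_1,x_2,x_3$ and divide it by $(x_1-x_2)(x_1-x_3)(x_2-x_3)$.
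\end{proof}

For $t\ge0$ and a Laurent polynomial $f$, let $\Phi_t(f)$ be the average of $fW_t$ over the torus $|x_1|=\dots=|x_N|=\frac12$ with its uniform measure, where
\begin{equation}\label{eq_weight}
W_t=\prod_{1\le j<k\le N}\Bigl(1-\frac{x_j}{x_k}\Bigr)\ \prod_{j=1}^N\frac{e^{t(1/x_j-1)}}{(1-x_j)^{N+1-j}} .
\end{equation}
The key property of this weight is that, under the integral, $D_i$ acts as division by $x_i$.

\begin{proposition}\label{Proposition_integral}
For every $f\in\mathcal P$ we have
\begin{align}
\Phi_0(f)&=f(0),\label{eq_initial}\\
\Phi_t(D_if)&=\Phi_t(f/x_i),\qquad 1\le i\le N-1,\label{eq_key}\\
\frac{d}{dt}\Phi_t(f)&=\sum_{i=1}^{N-1}\bigl(\Phi_t(D_if)-\Phi_t(f)\bigr).\label{eq_evolution}
\end{align}
\end{proposition}

\begin{proof}
The function $fW_0$ is holomorphic in $x_1$ in the unit disc, so averaging over $x_1$ sets $x_1=0$. This removes $1-x_1/x_2$, the only factor with a pole at $x_2=0$. Averaging over $x_2$ therefore sets $x_2=0$, and so on. This proves \eqref{eq_initial}.

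By inspection of \eqref{eq_weight}, $(1-x_i)W_t=(1-x_i/x_{i+1})\,S$, where $S$ is symmetric in $x_i$ and $x_{i+1}$. Since $D_if-f/x_i=(1-x_i)(\partial_if-f/x_i)$, we have
$$
\Bigl(D_if-\frac f{x_i}\Bigr)W_t
=\Bigl(\partial_if-\frac f{x_i}\Bigr)\Bigl(1-\frac{x_i}{x_{i+1}}\Bigr)S
=\Bigl(\frac{s_if}{x_{i+1}}-\frac f{x_i}\Bigr)S .
$$
The right-hand side changes sign when $x_i$ and $x_{i+1}$ are interchanged, so its average is zero. This proves \eqref{eq_key}.

Differentiating under the integral gives
$$
\frac d{dt}\Phi_t(f)=\sum_{i=1}^N\Phi_t\bigl((1/x_i-1)f\bigr).
$$
By \eqref{eq_key}, the terms with $i<N$ are those of \eqref{eq_evolution}. In the term $i=N$, the factor $(1-x_N)/x_N$ cancels the denominator $1-x_N$ of $W_t$. As $f$ does not depend on $x_N$, the Laurent series of the integrand in $x_N$ then contains only strictly negative powers, and its average vanishes.
\end{proof}

We record the special case of monomials. Let $\delta=(N-1,N-2,\dots,0)$ be the staircase Young diagram. A diagram $\lambda\subset\delta$ is a weakly decreasing sequence of integers with $0\le\lambda_i\le N-i$. It has a \emph{corner} in row $i$ if $\lambda_i>\lambda_{i+1}$, and we write $\lambda-e_i$ for the diagram with this corner deleted.

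\begin{corollary}\label{Corollary_diagrams}
For every Young diagram $\lambda\subset\delta$,
\begin{equation}\label{eq_backward_diagrams}
\frac d{dt}\Phi_t(x^\lambda)=\sum_{i:\ \lambda_i>\lambda_{i+1}}\bigl(\Phi_t(x^{\lambda-e_i})-\Phi_t(x^\lambda)\bigr).
\end{equation}
\end{corollary}

\begin{proof}
Take $f=x^\lambda$ in \eqref{eq_evolution}. If $\lambda_i=\lambda_{i+1}$, then $D_ix^\lambda=x^\lambda$ and the $i$th term vanishes. Apply \eqref{eq_key} to the remaining terms.
\end{proof}

\section{The oriented swap process}

We now express the laws of $T_N^{\OSP}$ and $T_N^{\LPP}$ through $\Phi_t(x^\delta)$. In both cases we use the backward Kolmogorov equation: if $X_t$ is a finite Markov chain with generator $Q$ and deterministic initial state $X_0$, and the functions $u_t$ on its state space satisfy $\frac d{dt}u_t=Qu_t$, then $u_t=e^{tQ}u_0$, and so
\begin{equation}\label{eq_Kolmogorov}
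u_t(X_0)=\mathbb E\,u_0(X_t).
\end{equation}

\subsection{The chain on permutations}
For $\sigma\in\mathfrak S_N$, choose a reduced word, that is, a shortest factorization $\sigma=\tau(i_1)\cdots\tau(i_\ell)$. Its length $\ell$ is the number of inversions of $\sigma$. Set
$$
G_\sigma=D_{i_\ell}\cdots D_{i_1}x^\delta\in\mathcal P .
$$
Any two reduced words of $\sigma$ are connected by the moves $(i,j)\leftrightarrow(j,i)$ for $|i-j|>1$ and $(i,i+1,i)\leftrightarrow(i+1,i,i+1)$; see \cite[Theorem 3.3.1]{BB}. By Lemma \ref{Lemma_Hecke}, $G_\sigma$ does not depend on the choice.

If $\sigma(i)<\sigma(i+1)$, then appending $i$ gives a reduced word of $\sigma\tau(i)$, so $D_iG_\sigma=G_{\sigma\tau(i)}$. Otherwise, the same observation applied to $\sigma\tau(i)$ gives $G_\sigma=D_iG_{\sigma\tau(i)}$, and so $D_iG_\sigma=G_\sigma$ because $D_i^2=D_i$. Thus \eqref{eq_evolution} reads
$$
\frac d{dt}\Phi_t(G_\sigma)=\sum_{i:\ \sigma(i)<\sigma(i+1)}\bigl(\Phi_t(G_{\sigma\tau(i)})-\Phi_t(G_\sigma)\bigr).
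$$
This is the backward equation of the oriented swap process. By \eqref{eq_Kolmogorov} and \eqref{eq_initial}, we obtain $\Phi_t(x^\delta)=\mathbb E\,G_{\sigma_t}(0)$.

The monomial $x^\delta$ has degree $\binom N2$, and $D_i$ sends a monomial of degree $d$ to a combination of monomials of degrees $d$ and $d-1$. Every $\sigma\ne\rev$ has fewer than $\binom N2$ inversions, so $G_\sigma(0)=0$. Writing $c=G_{\rev}(0)$, we conclude that
\begin{equation}\label{eq_OSP_formula}
\Phi_t(x^\delta)=c\cdot\Prob\bigl(T_N^{\OSP}\le t\bigr).
\end{equation}

\subsection{The chain on Young diagrams}
We use the standard corner growth description of last passage percolation, run from the line towards the point. View $\delta$ as the set of boxes $(i,j)$ with $i,j\ge1$ and $i+j\le N$. Starting from $\delta$ at time $0$, delete each box $(i,j)$ exactly $w_{ij}$ units of time after it becomes a corner. The deletion times $R(i,j)$ satisfy
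$$
R(i,j)=w_{ij}+\max\bigl(R(i+1,j),\,R(i,j+1)\bigr),
$$
with $R=0$ outside $\delta$. Unfolding this recursion shows that the diagram becomes empty at time $R(1,1)=T_N^{\LPP}$.

Since the weights are independent and memoryless, the remaining boxes form a Markov chain on diagrams $\lambda\subset\delta$, in which each corner is deleted at rate $1$. Its backward equation is \eqref{eq_backward_diagrams}. By \eqref{eq_initial}, $\Phi_0(x^\lambda)$ equals $1$ for the empty diagram and $0$ for all others. Hence \eqref{eq_Kolmogorov} gives
\begin{equation}\label{eq_LPP_formula}
\Phi_t(x^\delta)=\Prob\bigl(T_N^{\LPP}\le t\bigr).
\end{equation}

\subsection{Proofs of Theorems \ref{Theorem_identity} and \ref{Theorem_main}}
Compare \eqref{eq_OSP_formula} with \eqref{eq_LPP_formula}. Both random times are almost surely finite, so letting $t\to\infty$ shows that $c=1$. This proves Theorem \ref{Theorem_identity}.

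It remains to quote the asymptotics of last passage percolation. Bisi and Zygouras \cite[Theorem 1.1]{BZ} consider the point-to-line passage time over paths with $2M$ vertices, which is our $T_{2M+1}^{\LPP}$. For weights of mean $1$ (their $\gamma=1/2$) they prove that
$$
\lim_{M\to\infty}\Prob\bigl(T_{2M+1}^{\LPP}\le 4M+rM^{1/3}\bigr)=F_1\bigl(2^{-2/3}r\bigr),\qquad r\in\mathbb R .
$$
Therefore $(T_N^{\LPP}-2N)/(2N)^{1/3}$ converges in distribution to $F_1$ along odd $N$. The same holds along even $N$, because $T_{N-1}^{\LPP}\le T_N^{\LPP}\le T_{N+1}^{\LPP}$ and replacing $N$ by $N\pm1$ in the centering and scaling does not affect the limit. Together with Theorem \ref{Theorem_identity}, this proves \eqref{eq_main}. \qed

\begin{remark}
As $t\to0$, the two distribution functions are asymptotic to $t^m/m!$, with $m=\binom N2$, multiplied respectively by the number of sorting networks and by the number of standard Young tableaux of shape $\delta$. The leading order of Theorem \ref{Theorem_identity} is thus Stanley's theorem \cite{St} that these two numbers coincide.
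\end{remark}

\end{document}
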